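\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Navier-Stokes-Korteweg equations with vacuum]{Global finite energy weak solutions with vacuum for the 1D Navier-Stokes-Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions of the one-dimensional Navier-Stokes-Korteweg equations with viscosity $\rho^\alpha$ and capillarity $\rho^\beta$, $\beta>-2$, for arbitrary periodic data of finite energy. The density may vanish and the BD entropy may be infinite. Two ranges are covered. The first is $2\alpha-4<\beta<2\alpha-2$. It contains the part $2\alpha-4<\beta<2\alpha-3$ of the strong coercivity range, where existence was left open by Antonelli, Bresch and Spirito. The second is $\alpha=0$ with any $\beta>-2$, and it contains the classical model with constant viscosity and constant capillarity. We first modify the BD entropy method so that it bounds second derivatives of the density in terms of the energy. In the first range we then solve the problem in mass coordinates and prove that no stress acts across the vacuum. In the second we propagate a weighted entropy, which keeps the capillary energy from concentrating on the vacuum.
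\end{abstract}

\maketitle

\section{Introduction}
\noindent
We study a viscous capillary fluid on the torus $\T=\R/\mathbb{Z}$. Its density $\rho\ge0$ and velocity $u$ solve the Navier-Stokes-Korteweg system
\begin{equation}\label{nsk}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2+p(\rho))=\partial_x(\mu(\rho)\partial_xu)+\partial_x\K,
\end{cases}
\end{equation}
with initial conditions
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0.
\end{equation}
The Korteweg stress \cite{DS} is
\begin{equation*}
\K=\rho\,\partial_x(k(\rho)\partial_x\rho)-\tfrac12\big(k(\rho)+\rho k'(\rho)\big)|\partial_x\rho|^2,
\end{equation*}
and the constitutive laws are
\begin{equation}\label{laws}
p(\rho)=\rho^\gamma,\quad\gamma>1,\qquad \mu(\rho)=\rho^\alpha,\quad\alpha\ge0,\qquad k(\rho)=\rho^\beta,\quad\beta>-2.
\end{equation}
The condition $\beta>-2$ selects the capillarities for which a density of finite energy can vanish. We set
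\begin{equation*}
\theta=\frac{\beta+2}{2}>0,\qquad \delta=\beta+3-2\alpha.
\end{equation*}
Then
\begin{equation}\label{Kweak}
\K=\frac1{2\theta}\partial_{xx}\rho^{2\theta}-\frac{2\theta+1}{2\theta^2}|\partial_x\rho^\theta|^2,
\end{equation}
and the energy is
\begin{equation}\label{H}
\mathcal H(\rho,u)=\int_\T\Big(\frac12\rho u^2+\frac{\rho^\gamma}{\gamma-1}+\frac1{2\theta^2}|\partial_x\rho^\theta|^2\Big)dx.
\end{equation}
The energy makes the quadratic terms $\rho u^2$ and $|\partial_x\rho^\theta|^2$ integrable, but it gives no compactness for them. The main difficulty is that they may concentrate where the density tends to zero.

\medskip
The usual source of further bounds is the BD entropy \cite{BD,BDL}. It is obtained from \eqref{H} by replacing $u$ with the effective velocity $u+\mu(\rho)\rho^{-2}\partial_x\rho$. Germain and LeFloch \cite{GL} showed that the capillary part of its dissipation is non-negative exactly under the strong coercivity condition
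\begin{equation}\label{SCC}\tag{SCC}
2\alpha-4\le\beta\le2\alpha-1.
\end{equation}
Antonelli, Bresch and Spirito \cite{ABS} constructed global weak solutions for
\begin{equation}\label{ABSrange}
\alpha>\tfrac12,\qquad\beta>-2,\qquad2\alpha-3\le\beta<2\alpha-1,\qquad2\gamma>\alpha,
\end{equation}
and data with finite energy and finite BD entropy. In \cite[Remark 1.3]{ABS} they point out two open problems:
\begin{itemize}
\item[(a)] existence of global weak solutions for $\alpha>\frac12$, $\beta>-2$ and $2\alpha-4<\beta<2\alpha-3$, where capillarity dominates viscosity near the vacuum;
\item[(b)] existence of global weak solutions under the sole assumption of finite energy.
\end{itemize}

We solve problem (a). We also solve problem (b) in the strip
\begin{equation}\label{S}\tag{S}
2\alpha-4<\beta<2\alpha-2,\qquad\text{that is,}\quad|\delta|<1,
\end{equation}
and for constant viscosity,
\begin{equation}\label{CV}\tag{CV}
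\alpha=0,\qquad\beta>-2.
\end{equation}
The strip \eqref{S} contains the whole range in (a). The half-line \eqref{CV} contains the model with constant coefficients, $\alpha=\beta=0$, which violates \eqref{SCC}. In both cases the data are arbitrarily large, $\rho_0$ may vanish on any proper closed set, and $\gamma>1$ is arbitrary.

\medskip
Our starting point is the method used by Pescatore \cite{P} for strong solutions without vacuum. There the coercive BD dissipation makes the second derivative of the density square integrable in time. The higher estimates then close because the capillary terms are skew-adjoint in the variables $u$ and $A=\sqrt{k(\rho)/\rho}\,\partial_x\rho$. We use the same scheme to obtain smooth approximations. To reach the vacuum we add three arguments.

First, the exponent in the effective velocity need not be the viscosity exponent. We use instead
\begin{equation}\label{nu}
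\nu=\max\{\alpha,\ \beta+3-\alpha\}.
\end{equation}
With this choice the cross term of the entropy is bounded by the energy. Under \eqref{S} the pair $(\nu,\beta)$ satisfies \eqref{SCC} with strict inequalities, so second derivatives of $\rho$ are controlled by the energy alone.

Second, under \eqref{S} we avoid the velocity truncation of \cite{ABS,LV}. That method produces the product $\K\,\partial_xu$, which the two dissipations control only if $\beta\ge2\alpha-3$. We pass to the limit in mass coordinates, where the momentum equation has no convective term. An interval of vacuum then appears as a jump of the flow map, as in Wagner's work on gas dynamics \cite{W}. The limit solves the Eulerian equations provided that the stress does not charge the singular part of the derivative of the flow map. Lemma \ref{nostress} proves this, and it is the central step of the paper.

Third, under \eqref{CV} the pair $(\nu,\beta)$ no longer satisfies \eqref{SCC}. Following the idea of Kazhikhov and Shelukhin \cite{KS}, we add to $\log\rho$ a primitive of the velocity. We use a function of this sum as a weight in the BD entropy. The weighted dissipation is coercive for every $\beta>-2$, and the weight can be adapted to any datum of finite energy.

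\medskip
We end with an account of earlier results. The one-dimensional theory of \cite{GL} gives weak solutions under \eqref{SCC} when the a priori bounds exclude vacuum, and also in a subset of \eqref{ABSrange}. The stochastic problem with $\beta=-1$ and $\frac12<\alpha\le1$ is treated in \cite{DPS}. Global strong solutions with positive density are known under the relation $\beta=2\alpha-3$ \cite{BH,CH}, and in further ranges of exponents \cite{CCDZ,P}.

For constant viscosity, local and small data results go back at least to Danchin and Desjardins \cite{DD}. Haspot \cite{Ha} studied weak solutions in the energy space, and in one dimension he reached large data for a special class of capillarities. See also \cite{Ts} for large data away from vacuum, and \cite{LWZ} for the vanishing capillarity limit on an interval. We know of no earlier result for constant coefficients which allows vacuum and arbitrary data of finite energy.

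In several dimensions, weak solutions with linear viscosity are studied in \cite{AS,BDL,JP,LV}. Large strong solutions with positive density and coupled coefficients have recently been obtained in \cite{GHMZ,HMZ}.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec2} defines weak solutions and states the two theorems. Section \ref{sec3} contains the estimates for smooth solutions. In Section \ref{sec4} we construct the approximating sequence, and in Section \ref{sec5} we pass to the limit. Two elementary lemmas are proved in the Appendix.

\section{Definitions and main results}\label{sec2}

\subsection{Assumptions on the initial data}
We normalize the mass and assume only that the energy is finite:
\begin{equation}\label{data}
\rho_0\ge0,\qquad\int_\T\rho_0\,dx=1,\qquad\rho_0^\theta\in H^1(\T),\qquad\sqrt{\rho_0}\,u_0\in L^2(\T).
\end{equation}

\subsection{Definitions and main theorems}
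\begin{definition}\label{def}
A pair $(\rho,u)$ is a \emph{global finite energy weak solution} of \eqref{nsk}-\eqref{ic} if the following conditions hold.
\begin{itemize}
\item[(1)] The density is continuous and non-negative on $\T\times[0,\infty)$, with $\rho(\cdot,0)=\rho_0$. Moreover $\rho^\theta\in L^\infty(0,\infty;H^1(\T))$ and $\sqrt\rho\,u\in L^\infty(0,\infty;L^2(\T))$.
\item[(2)] If $\alpha>0$, then $u$ and $\partial_xu$ are locally square integrable on the open set $\{\rho>0\}$, and we put $\mathcal T=\rho^{\alpha/2}\partial_xu$ on this set and $\mathcal T=0$ elsewhere. If $\alpha=0$, then $u\in L^2_{loc}([0,\infty);H^1(\T))$, and we put $\mathcal T=\partial_xu$ and $\rho^0=1$ everywhere. In both cases $\mathcal T\in L^2(\T\times(0,\infty))$.
\item[(3)] For all $\varphi\in C_c^\infty(\T\times[0,\infty))$,
\begin{equation*}
\iint(\rho\,\partial_t\varphi+\rho u\,\partial_x\varphi)\,dxdt+\int_\T\rho_0\varphi(\cdot,0)\,dx=0.
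\end{equation*}
\item[(4)] For all $\varphi\in C_c^\infty(\T\times[0,\infty))$,
\begin{equation*}
\begin{split}
&\iint\Big[\rho u\,\partial_t\varphi+\Big(\rho u^2+\rho^\gamma-\rho^{\frac\alpha2}\mathcal T+\frac{2\theta+1}{2\theta^2}|\partial_x\rho^\theta|^2\Big)\partial_x\varphi-\frac{\rho^{2\theta}}{2\theta}\partial_x^3\varphi\Big]dxdt\\
&\qquad+\int_\T\rho_0u_0\varphi(\cdot,0)\,dx=0.
\end{split}
\end{equation*}
\item[(5)] For almost every $t>0$,
\begin{equation*}
\mathcal H(\rho,u)(t)+\int_0^t\!\!\int_\T\mathcal T^2\,dxds\le\mathcal H(\rho_0,u_0).
\end{equation*}
\end{itemize}
\end{definition}
\noindent
With $\nu$ as in \eqref{nu}, the regularity gained by the density is measured by
\begin{equation*}
\mathcal D[\rho]=\int_{\{\rho>0\}}\rho^{\nu+\beta-1}\Big(|\partial_{xx}\rho|^2+\frac{|\partial_x\rho|^4}{\rho^2}\Big)dx.
\end{equation*}

\begin{theorem}\label{thmS}
Assume \eqref{laws} and \eqref{S}. For all data satisfying \eqref{data}, problem \eqref{nsk}-\eqref{ic} has a global finite energy weak solution. It satisfies $\int_0^\infty\mathcal D[\rho]\,dt\le C$, where $C$ depends only on $\alpha,\beta,\gamma$ and $\mathcal H(\rho_0,u_0)$.
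\end{theorem}

\begin{theorem}\label{thmCV}
Assume \eqref{laws} and \eqref{CV}. For all data satisfying \eqref{data}, problem \eqref{nsk}-\eqref{ic} has a global finite energy weak solution. It satisfies $\int_0^T\mathcal D[\rho]\,dt<\infty$ for every $T<\infty$.
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[1)] Theorem \ref{thmS} covers constant capillarity for $1<\alpha<2$, and quantum capillarity ($\beta=-1$) for $\frac12<\alpha<\frac32$. Together with \cite{ABS,GL}, it gives weak solutions in the whole interior of \eqref{SCC}. The hypotheses of those papers are needed only outside the ranges treated here.
\item[2)] Let $\beta\le2\alpha-3$, as in problem (a). Then $\nu=\alpha$, and $\mathcal D$ is the capillary BD dissipation used in \cite{ABS}. Also $\alpha-\frac12\ge\theta$, so that $\rho^{\alpha-\frac12}\in L^\infty(0,\infty;H^1)$ and the BD entropy is bounded. In \cite{ABS} the viscous term is defined through
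\[
\rho^{\frac\alpha2}\mathcal T=\partial_x(\rho^\alpha u)-\tfrac{2\alpha}{2\alpha-1}\sqrt\rho\,u\,\partial_x\rho^{\alpha-\frac12}.
\]
Our solutions satisfy this identity. To see it, differentiate $\chi(\rho/\eta)\rho^\alpha u$, with $\chi$ as in the Appendix, and let $\eta\to0$ by dominated convergence.
\item[3)] Positive constants in front of $p$, $\mu$ and $k$, or a different total mass, affect only the constants in the proofs. In particular capillarity need not be small compared with viscosity.
\item[4)] We do not treat $\alpha>0$ with $|\delta|\ge1$, and we make no claim of uniqueness. The profile $\rho^\theta=\max\{x,0\}$ shows why the proof of Theorem \ref{thmS} stops at $|\delta|=1$. It carries the non-zero stress $\K=-1/(2\theta^2)$ up to the edge of the vacuum, and for it $\mathcal D$ is locally finite exactly when $|\delta|>1$.
\end{itemize}
\end{remark}

\section{A priori estimates}\label{sec3}
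\noindent
Under \eqref{S} we keep the approximations away from vacuum by a cold pressure, a device taken from \cite{BD2}. We set $q=\beta+4$ and, for $0\le\eps\le1$,
\begin{equation*}
p_\eps(\rho)=\rho^\gamma-\eps\rho^{-q},\qquad\mathcal H_\eps=\mathcal H+\frac\eps{q+1}\int_\T\rho^{-q}dx.
\end{equation*}
Under \eqref{CV} we always take $\eps=0$. In this section $(\rho,u)$ is a smooth solution of \eqref{nsk} with pressure $p_\eps$ on a bounded time interval $[0,T)$. It has positive density and unit mass, and $\mathcal H_\eps(0)\le E$. Unless otherwise stated, constants depend only on $\alpha,\beta,\gamma$ and $E$.

We work in mass coordinates. Let $X(\cdot,0)$ be the inverse of $x\mapsto\int_0^x\rho(x',0)dx'$, and let $\partial_tX=u(X,t)$. Then
\begin{equation}\label{X}
\partial_yX=\frac1\rho,\qquad X(y+1,t)=X(y,t)+1,\qquad\int_\T\frac{dy}\rho=1.
\end{equation}
We regard all unknowns as functions of $(y,t)\in\T\times[0,T)$, so that $dy=\rho\,dx$ and $\partial_y=\rho^{-1}\partial_x$. Subscripts $y$ denote derivatives, integrals are over $\T$ with respect to $y$, and $\|\cdot\|$ is the norm of $L^2(dy)$. Put
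\begin{equation*}
A=\rho^{\frac{\beta+1}2}\rho_y,\qquad a=\rho^{\alpha+1},\qquad b=\rho^{\frac{\beta+5}2}.
\end{equation*}
Here $A$ is the variable used in \cite{P}. One has $\K=bA_y$, and the equations become
\begin{equation}\label{lag}
\partial_t\rho=-\rho^2u_y,\qquad\partial_tA=-(bu_y)_y,\qquad\partial_tu=\sigma_y,\qquad\sigma:=au_y+\K-p_\eps(\rho).
\end{equation}

\begin{proposition}\label{energy}
The energy satisfies $\frac d{dt}\mathcal H_\eps+\int au_y^2=0$, and
\begin{equation}\label{enbound}
\sup_{t<T}\Big(\|u\|+\|A\|+\|\rho\|_{L^\infty}+\eps\int\rho^{-q-1}\Big)+\int_0^T\!\!\int au_y^2\le C.
\end{equation}
\end{proposition}
\begin{proof}
In mass coordinates,
\[
\mathcal H_\eps=\int\Big(\frac{u^2+A^2}2+\frac{\rho^{\gamma-1}}{\gamma-1}+\frac{\eps\rho^{-q-1}}{q+1}\Big).
\]
By \eqref{lag} its derivative is $\int(-\sigma+bA_y-p_\eps)u_y=-\int au_y^2$. By \eqref{X} we have $\min\rho\le1$. Since $(\rho^{(\beta+3)/2})_y=\frac{\beta+3}2A$, the bound for $\|A\|$ gives the one for $\rho$.
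\end{proof}

\noindent
The next estimate is the cross term of a BD entropy with exponent $\nu$. Under \eqref{S} we set
\begin{equation*}
d=|\delta|\in[0,1),\qquad r=\frac{\beta+5-d}2,\qquad m=\frac{r+2\nu}4.
\end{equation*}
Since $\nu=\frac{\beta+3+d}2$ and $\beta>-2$, we have
\begin{equation}\label{exponents}
r-\nu=1-d>0,\qquad r+\nu=\beta+4,\qquad\nu\ge\alpha,\qquad\nu>0,\qquad1<r\le\alpha+1.
\end{equation}

\begin{proposition}\label{dual}
Assume \eqref{S}. Then $\sigma=\rho^{r/2}S-p_\eps(\rho)$, where
\begin{equation}\label{dualbound}
\int_0^T\Big(\mathcal D[\rho]+\|S\|^2+\|(\rho^m)_y\|_{L^4}^4\Big)dt\le C.
\end{equation}
\end{proposition}
\begin{proof}
Let $B=\rho^{\nu-1}\rho_y=\rho^{d/2}A$ and $N=\rho^{-\nu}B^2=B\rho_y/\rho$. Then
\begin{equation}\label{KB}
\partial_tB=-(\rho^{\nu+1}u_y)_y,\qquad\K=\rho^r\Big(B_y-\frac d2N\Big).
\end{equation}
Using \eqref{lag} and integrating by parts, we obtain
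\begin{equation}\label{cross}
\frac d{dt}\int uB+\int\K B_y+\int p_\eps'(\rho)\rho^{\nu-1}\rho_y^2=\int\rho^{\nu+1}u_y^2-\int au_yB_y.
\end{equation}
The pressure term is non-negative. For the capillary term we use the integration by parts behind Bernis' inequality \cite{Be}:
\begin{equation*}
\int\rho^rNB_y=\int\rho^{1-d}B^2B_y=-\frac{1-d}3\int\rho^rN^2.
\end{equation*}
By \eqref{KB} and the Cauchy-Schwarz inequality, it follows that
\begin{equation}\label{coercive}
\int\K B_y\ge\int\rho^rB_y^2\ge\frac{(1-d)^2}9\int\rho^rN^2.
\end{equation}
The density is bounded, $\nu\ge\alpha$ and $r\le\alpha+1$. Hence the right-hand side of \eqref{cross} is at most $\frac12\int\rho^rB_y^2+C\int au_y^2$. Moreover $|\int uB|\le C\|u\|\|A\|\le C$. We integrate \eqref{cross} in time and use \eqref{enbound} and \eqref{coercive} to get
\begin{equation}\label{BN}
\int_0^T\!\!\int\rho^r(B_y^2+N^2)\le C.
\end{equation}

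It remains to read \eqref{dualbound} from \eqref{BN}. First, $\rho^rN^2=m^{-4}|(\rho^m)_y|^4$. Next,
\[
B_y=\rho^{\nu-3}\Big(\partial_{xx}\rho+(\nu-2)\frac{|\partial_x\rho|^2}\rho\Big),\qquad N=\rho^{\nu-4}|\partial_x\rho|^2.
\]
Since $r+\nu=\beta+4$, the integral $\int\rho^r(B_y^2+N^2)\,dy$ is comparable to $\mathcal D[\rho]$. Finally,
\[
S=\rho^{\alpha+1-\frac r2}u_y+\rho^{\frac r2}\Big(B_y-\frac d2N\Big),
\]
and $\rho^{\alpha+1-r/2}\le C\sqrt a$ because $r\le\alpha+1$.
\end{proof}

\noindent
We turn to constant viscosity, for which $a=\rho$ and $\nu=\delta=\beta+3>1$. The mean velocity $\int u$ is conserved. Let $w=u-\int u$. By \eqref{X}, $\|w\|_{L^\infty}^2\le(\int|u_y|)^2\le\int\rho u_y^2$, so that
\begin{equation}\label{winf}
\int_0^T\|w\|_{L^\infty}^2dt\le C.
\end{equation}
Define
\begin{equation*}
U(y,t)=\int_0^yw(y',0)\,dy'+\int_0^t\sigma(y,s)\,ds.
\end{equation*}
This function is periodic in $y$, with $U_y=w$ and $\partial_tU=\sigma$. Its oscillation in $y$ is at most $\|w\|$. Its mean value satisfies
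\[
\frac d{dt}\int U=\int\Big(\rho u_y-\frac{\beta+5}2\rho A^2-\rho^\gamma\Big).
\]
Therefore \eqref{enbound} gives
\begin{equation}\label{Ubound}
|U|\le C(T).
\end{equation}
We now put
\begin{equation*}
W=\log\rho+U,\qquad B=\frac{\rho_y}\rho,\qquad V=W_y=B+w,\qquad Q=B_y+\frac\delta2B^2.
\end{equation*}
Up to a constant, $V$ is the effective velocity. From \eqref{lag},
\begin{equation}\label{Weq}
A=\rho^{\delta/2}B,\qquad\K=\rho^{\delta+1}Q,\qquad\partial_tW=\rho^{\delta+1}Q-\rho^\gamma.
\end{equation}
For $0<\kappa\le1$, a \emph{$\kappa$-weight} is a smooth non-increasing function $\Lambda:\R\to[1,\infty)$ with $\Lambda=1$ on $[0,\infty)$ and $|\Lambda'|\le\kappa$.

\begin{proposition}\label{weighted}
Assume \eqref{CV}. There is $\kappa=\kappa(\beta)\in(0,1]$ such that, for every $\kappa$-weight $\Lambda$,
\begin{equation}\label{weightedbound}
\sup_{t<T}\int\Lambda(\log\rho)A^2+\int_0^T\mathcal D[\rho]\,dt\le C(T)\Big(1+\int\Lambda(\log\rho)A^2\Big|_{t=0}\Big).
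\end{equation}
\end{proposition}
\begin{proof}
Let $f(s)=e^{\delta s}\Lambda(s)$, and define
\begin{equation*}
\mathcal E=\frac12\int f(W)V^2,\qquad\omega=f(W)\rho^{\delta+1},\qquad\ell=\frac{\Lambda'(W)}{\Lambda(W)}\in[-\kappa,0].
\end{equation*}
By \eqref{Ubound}, $f(W)$ is comparable to $\rho^\delta\Lambda(\log\rho)$, with constants depending on $T$. Also $\Lambda(\log\rho)\le1+|\log\rho|$. Since $\rho$ is bounded, we deduce
\begin{equation}\label{omega}
f(W)\le C(T),\qquad C(T)^{-1}\rho^{2\delta+1}\le\omega\le C(T)\rho^{\delta+1}.
\end{equation}
In particular, $1+\mathcal E$ is comparable to $1+\int\Lambda(\log\rho)A^2$.

Since $\partial_tV=(\partial_tW)_y$, an integration by parts and \eqref{Weq} give
\begin{equation*}
\frac{d\mathcal E}{dt}=-\int f(W)\,\partial_tW\Big(V_y+\frac{\delta+\ell}2V^2\Big)=-\int\omega\,(Q-P)(Q+R),
\end{equation*}
where
\begin{equation*}
P=\rho^{\gamma-\delta-1},\qquad R=u_y+\frac\ell2B^2+\frac{\delta+\ell}2(2Bw+w^2).
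\end{equation*}
Young's inequality yields
\begin{equation}\label{dE}
\frac{d\mathcal E}{dt}+\frac12\int\omega Q^2\le C_1\kappa^2\int\omega B^4+C_1\int\omega\,(u_y^2+B^2w^2+w^4+P^2),
\end{equation}
with $C_1$ depending only on $\beta$.

We next show that $\int\omega Q^2$ controls $\int\omega B^4$. We have $\omega_y=\omega\,[(2\delta+1+\ell)B+(\delta+\ell)w]$. Integrating $\omega B^2B_y$ by parts, we find
\begin{equation*}
-\int\omega QB^2=\int\omega\Big(\frac{\delta+2+2\ell}6B^4+\frac{\delta+\ell}3wB^3\Big).
\end{equation*}
The coefficient of $B^4$ is at least $\delta/6$. Hence
\begin{equation}\label{B4}
\int\omega B^4\le C_2\int\omega\,(Q^2+B^2w^2),
\end{equation}
with $C_2$ depending only on $\beta$. We fix $\kappa\le1$ so that $C_1C_2\kappa^2\le\frac14$.

By \eqref{omega}, we have $\omega u_y^2\le C(T)\rho u_y^2$ and $\omega(B^2w^2+w^4)\le C(T)w^2(A^2+w^2)$. Moreover $\omega P^2\le C(T)\Lambda(\log\rho)\rho^{2\gamma-1}\le C(T)$. Inserting these bounds and \eqref{B4} in \eqref{dE}, we obtain
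\begin{equation*}
\frac{d\mathcal E}{dt}+\frac14\int\omega Q^2\le C(T)\Big(1+\int\rho u_y^2+\|w\|_{L^\infty}^2\Big).
\end{equation*}
The right-hand side is integrable in time by \eqref{enbound} and \eqref{winf}. Using \eqref{B4} and \eqref{omega} once more, we also bound the time integral of $\int\rho^{2\delta+1}(B_y^2+B^4)\,dy$. This quantity is comparable to $\mathcal D[\rho]$, because $B=\rho^{-2}\partial_x\rho$ and $\nu+\beta-1=2\beta+2$.
\end{proof}

\subsection{Lower bound and high-order estimate}
The last two estimates are needed only to continue the smooth solutions. Their constants may depend on $T$, on $\eps$ and on the smooth initial data.

\begin{proposition}\label{lower}
Assume either \eqref{S} with $\eps>0$, or \eqref{CV}. Then $\rho$ is bounded away from zero on $\T\times[0,T)$.
\end{proposition}
\begin{proof}
We claim that $\int\rho^{-\beta-5}$ is bounded on $[0,T)$. If $\eps>0$, this is part of \eqref{enbound}. Under \eqref{CV}, let $s=\delta+2=\beta+5$. By \eqref{Weq} and an integration by parts,
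\begin{equation*}
\begin{split}
\frac d{dt}\int e^{-sW}&=s\int e^{-sW}\Big[\rho^\gamma-\rho^{\delta+1}\Big(\Big(1+\frac\delta2\Big)B^2+sBw\Big)\Big]\\
&\le C\big(1+\|w\|_{L^\infty}^2\big)\int e^{-sW}.
\end{split}
\end{equation*}
The claim follows from Gronwall's lemma, \eqref{winf} and \eqref{Ubound}. Consequently
\[
\int|(\log\rho)_y|\le\|A\|\Big(\int\rho^{-\beta-3}\Big)^{1/2}
\]
is bounded. Since $\max\rho\ge1$ by \eqref{X}, the function $\log\rho$ is bounded from below.
\end{proof}

\noindent
The following is the $H^2\times H^1$ estimate of \cite{P}, written in mass coordinates.

\begin{proposition}\label{high}
Under the assumptions of Proposition \ref{lower}, $\|A_y\|+\|u_y\|$ is bounded on $[0,T)$.
\end{proposition}
\begin{proof}
The density is now bounded above and below. Therefore $\int_0^T\|A_y\|^2dt<\infty$, by Proposition \ref{dual} or by Proposition \ref{weighted} with $\Lambda=1$. Let $Z=\|A_y\|^2+\|u_y\|^2$. When we differentiate $Z$ using \eqref{lag}, the two terms $\int bA_{yy}u_{yy}$ cancel. After one more integration by parts,
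\begin{equation*}
\frac12\frac{dZ}{dt}+\int au_{yy}^2=-\int\big(2b_yA_y+a_yu_y-p_\eps(\rho)_y\big)u_{yy}-\int b_{yy}A_yu_y.
\end{equation*}
Here $|a_y|+|b_y|+|p_\eps(\rho)_y|\le C|A|$ and $|b_{yy}|\le C(|A_y|+A^2)$. The functions $A$ and $u_y$ have mean zero, so $\|A\|_{L^\infty}\le\|A_y\|$ and $\|u_y\|_{L^\infty}\le\|u_{yy}\|$. Since $\|A\|\le C$, the right-hand side is at most $C\|u_{yy}\|(1+\|A_y\|Z^{1/2})$. Thus $\frac{dZ}{dt}\le C+C\|A_y\|^2Z$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{The approximating solutions}\label{sec4}
\noindent
We use the following standard fact from the theory of quasilinear parabolic systems, see \cite{Am}. Consider on $\T$ the system
\begin{equation}\label{parabolic}
\partial_tz=(\mathbb A(z)z_y)_y+\mathbb B(z)z_y.
\end{equation}
Suppose that the matrices $\mathbb A,\mathbb B$ are smooth on an open set $G\subset\R^3$, and that all eigenvalues of $\mathbb A(z)$ have positive real part. Then each smooth $G$-valued datum gives a unique maximal smooth solution. This solution is global if, on bounded time intervals, it stays bounded in $H^1(\T)$ and takes values in a compact subset of $G$.

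\begin{proposition}\label{smooth}
Assume either \eqref{S} with $\eps>0$, or \eqref{CV}. For smooth data with positive density and unit mass, system \eqref{nsk} with pressure $p_\eps$ has a global smooth solution with positive density.
\end{proposition}
\begin{proof}
Let $g=\frac2{\beta+3}\rho^{(\beta+3)/2}$, and regard $a,b,p_\eps$ as functions of $g>0$. For three independent unknowns $z=(g,A,u)$ consider
\begin{equation*}
\partial_tg=g_{yy}-A_y-bu_y,\qquad\partial_tA=-(bu_y)_y,\qquad\partial_tu=(au_y+bA_y-p_\eps)_y.
\end{equation*}
This system has the form \eqref{parabolic} on $G=\{g>0\}$. The eigenvalues of $\mathbb A$ are $1$ and the roots of $\zeta^2-a\zeta+b^2$, and they have positive real part.

We choose data with $A=g_y$. The function $g_y-A$ solves the heat equation, so it stays equal to zero. The system then reduces to \eqref{lag}. Solving $\partial_tX=u$ with $\partial_yX=1/\rho$ at $t=0$, we recover \eqref{X} and a smooth solution in Eulerian variables. Propositions \ref{energy}, \ref{lower} and \ref{high} show that it is global.
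\end{proof}

Now let $(\rho_0,u_0)$ satisfy \eqref{data}. We mollify $\rho_0^\theta$, add $1/n$, and multiply by a constant which restores unit mass. This gives smooth densities $\rho_{0,n}>0$ with $\rho_{0,n}^\theta\to\rho_0^\theta$ in $H^1(\T)$. We choose smooth $u_{0,n}$ such that $\sqrt{\rho_{0,n}}\,u_{0,n}\to\sqrt{\rho_0}\,u_0$ in $L^2(\T)$.

Under \eqref{S} we take $\eps_n\in(0,1]$ with $\eps_n\to0$ and $\eps_n\int_\T\rho_{0,n}^{-q}dx\to0$. Under \eqref{CV} we take $\eps_n=0$. In both cases
\begin{equation}\label{initconv}
\mathcal H_{\eps_n}(\rho_{0,n},u_{0,n})\to\mathcal H(\rho_0,u_0),\qquad\rho_{0,n}u_{0,n}\to\rho_0u_0\ \text{ in }L^2(\T).
\end{equation}
We denote by $(\rho_n,u_n)$ the global solutions given by Proposition \ref{smooth}. After discarding finitely many of them, we may take $E=\mathcal H(\rho_0,u_0)+1$ in Section \ref{sec3}.

\section{Proof of the main results}\label{sec5}
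\noindent
We extract subsequences without relabelling them. By a diagonal argument, all convergences hold on every bounded time interval.

\subsection{Proof of Theorem \ref{thmS}}
In this subsection $\rho_n,u_n$ are functions of $(y,t)$, and a hat marks a function of $(x,t)$.

\medskip
\noindent\emph{Step 1. The limit in mass coordinates.}
The functions $\rho_n^{(\beta+3)/2}$ are bounded in $L^\infty_tH^1_y$. Their time derivatives $-\frac{\beta+3}2b_n\partial_yu_n$ are bounded in $L^2_{t,y}$, since $\alpha<\beta+4$ gives $b_n\le C\sqrt{a_n}$. Hence $\rho_n\to\rho$ locally uniformly on $\T\times[0,\infty)$. By Fatou's lemma,
\begin{equation}\label{fatou}
\int_\T\frac{dy}{\rho(y,t)}\le1\qquad\text{for every }t.
\end{equation}
In particular the set $\{\rho(\cdot,t)=0\}$ has Lebesgue measure zero. Let $O=\{\rho>0\}$, which is open.

By \eqref{dualbound} we may assume $S_n\rightharpoonup S$ in $L^2_{t,y}$, and we have $(\rho^m)_y\in L^4_{t,y}$. The cold pressure disappears in these coordinates. Indeed, by \eqref{enbound},
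\begin{equation*}
\eps_n\int\rho_n^{-q}dy\le\eps_n\Big(\int\rho_n^{-q-1}dy\Big)^{\frac q{q+1}}\le C\eps_n^{\frac1{q+1}}.
\end{equation*}
Therefore $\sigma_n$ is bounded in $L^2(0,T;L^1)$ and converges weakly in $L^1$ to
\begin{equation}\label{sigmalim}
\sigma=\rho^{r/2}S-\rho^\gamma.
\end{equation}
Since $\partial_tu_n=\partial_y\sigma_n$, the velocities converge to some $u$ in $C([0,T];L^2_{\rm weak})$. For every Lipschitz function $\Phi$ with compact support in $\T\times[0,\infty)$ we obtain
\begin{equation}\label{lagweak}
\iint u\,\partial_t\Phi\,dydt+\int u(\cdot,0)\Phi(\cdot,0)\,dy=\iint\sigma\,\Phi_y\,dydt.
\end{equation}

On compact subsets of $O$, the functions $\partial_yu_n$ and $\partial_{yy}\rho_n$ are bounded in $L^2$, by \eqref{enbound} and \eqref{BN}. Interpolating with the uniform convergence of $\rho_n$, we get $\partial_y\rho_n\to\rho_y$ strongly in $L^2_{loc}(O)$. We can thus identify the stress:
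\begin{equation}\label{sigmaid}
\sigma=\rho^{\alpha+1}u_y+\rho^{\beta+3}\rho_{yy}+\frac{\beta+1}2\rho^{\beta+2}\rho_y^2-\rho^\gamma\qquad\text{in }O.
\end{equation}
By lower semicontinuity, \eqref{BN} holds for the limit, with the integral taken over $O$.

The flow maps $X_n$ are increasing in $y$, satisfy \eqref{X}, and are uniformly Lipschitz in time with values in $L^2(0,1)$. By the theorems of Helly and Arzel\`a-Ascoli, $X_n\to X$ in $C([0,T];L^2(0,1))$. The limit is non-decreasing in $y$ and satisfies $\partial_tX=u$. For each $t$, the derivative
\[
v(t)=\partial_yX(\cdot,t)
\]
is a probability measure on $\T$. It coincides with $dy/\rho$ on the open set $\{\rho(\cdot,t)>0\}$. It may also have a singular part, carried by $\{\rho(\cdot,t)=0\}$.

\medskip
\noindent\emph{Step 2. The Eulerian unknowns.}
Let $Y_n(\cdot,t)$ be the inverse of $X_n(\cdot,t)$. Then $\partial_xY_n=\hat\rho_n$ is bounded, and $\partial_tY_n=-\hat\rho_n\hat u_n$ is bounded in $L^\infty_tL^2_x$. So $Y_n\to Y$ locally uniformly. It follows that
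\begin{equation*}
\hat\rho_n=\rho_n(Y_n,t)\to\hat\rho:=\rho(Y,t)\quad\text{locally uniformly},\qquad\partial_xY=\hat\rho.
\end{equation*}
We also have $Y(X(y,t),t)=y$ in $O$. Thus $(x,t)\mapsto(Y(x,t),t)$ is a homeomorphism from $\hat O=\{\hat\rho>0\}$ onto $O$. For each $t$ it is a $C^1$ diffeomorphism in space, with inverse $X(\cdot,t)$, and $dy=\hat\rho\,dx$. We define $\hat u=u(Y,t)$ in $\hat O$, and $\hat u=0$ elsewhere.

For each $t$ we have $\int\hat\rho\hat u^2dx=\int u^2dy$, and $\hat\rho_n^\theta\rightharpoonup\hat\rho^\theta$ in $H^1(\T)$. Moreover $\iint\mathcal T^2dxdt=\iint_O\rho^{\alpha+1}u_y^2\,dydt$. Conditions (1), (2) and (5) of Definition \ref{def} now follow from Proposition \ref{energy}, \eqref{initconv} and lower semicontinuity. The bound for $\mathcal D[\hat\rho]$ follows from \eqref{BN}.

Let $\varphi\in C_c^\infty(\T\times[0,\infty))$. For almost every $y$, the function $t\mapsto\varphi(X(y,t),t)$ is absolutely continuous, with derivative $\partial_t\varphi+u\,\partial_x\varphi$. Integrating in $(y,t)$ and changing variables, we get condition (3). Finally, we pass to the limit in
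\[
\int u_n(\cdot,0)\,\varphi(X_n(\cdot,0),0)\,dy=\int\rho_{0,n}u_{0,n}\varphi(\cdot,0)\,dx.
\]
The left-hand side pairs a weakly and a strongly convergent sequence in $L^2$, so
\begin{equation}\label{initmom}
\int u(\cdot,0)\,\varphi(X(\cdot,0),0)\,dy=\int\rho_0u_0\varphi(\cdot,0)\,dx.
\end{equation}

\medskip
\noindent\emph{Step 3. No stress acts across the vacuum.}
We would like to take $\Phi=\varphi(X,t)$ in \eqref{lagweak}, but $X$ may jump. We therefore mollify in $y$. Let $K_h$ be a standard non-negative even mollifier supported in $[-h,h]$.

\begin{lemma}\label{nostress}
The function $\sigma/\rho$ is integrable on $\T\times(0,T)$. If the functions $g_h$ are uniformly bounded and $g_h\to g$ almost everywhere as $h\to0$, then
\begin{equation}\label{limit}
\lim_{h\to0}\int_0^T\!\!\int\sigma g_h\,(K_h*v(t))\,dydt=\int_0^T\!\!\int\frac{\sigma g}\rho\,dydt.
\end{equation}
\end{lemma}
\begin{proof}
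For $\eta>0$ and any $F\in L^2(\T)$, the Cauchy-Schwarz inequality, \eqref{fatou} and $r>1$ give
\begin{equation}\label{tail}
\int_{\{0<\rho<\eta\}}\rho^{\frac r2}|F|\,\frac{dy}\rho\le\|F\|\Big(\int_{\{0<\rho<\eta\}}\rho^{r-1}\frac{dy}\rho\Big)^{1/2}\le\eta^{\frac{r-1}2}\|F\|.
\end{equation}
With $F=S$ and \eqref{sigmalim}, this shows that $\sigma/\rho$ is integrable.

Since $K_h$ is even, the integral on the left of \eqref{limit} equals
\begin{equation}\label{transposed}
\int_0^T\!\!\int K_h*(\sigma g_h)\,dv(t)\,dt.
\end{equation}
On $\{\rho\ge\eta\}$ we have $dv(t)=dy/\rho$ with $1/\rho$ bounded, and $K_h*(\sigma g_h)\to\sigma g$ in $L^2_{t,y}$. So this part of \eqref{transposed} converges to the integral of $\sigma g/\rho$ over $\{\rho\ge\eta\}$.

We now estimate the part over $\{\rho<\eta\}$, which includes the vacuum. Let $M(t)=\|(\rho^m)_y\|_{L^4}$, so that $M\in L^4(0,T)$. For $|y'-y|\le h$, H\"older's inequality gives
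\[
\rho^m(y')\le\rho^m(y)+h^{3/4}M.
\]
Set
\begin{equation*}
\lambda=\frac r{2m}=\frac{2r}{r+2\nu}.
\end{equation*}
By \eqref{exponents} we have $0<\nu<r$, and therefore
\begin{equation}\label{lambda}
\tfrac23<\lambda<2.
\end{equation}
Raising the previous inequality to the power $\lambda$, we find
\[
\rho^{r/2}(y')\le C\big(\rho^{r/2}(y)+h^{3\lambda/4}M^\lambda\big).
\]
We also have $K_h*|S|\le Ch^{-1/2}\|S\|$ pointwise. Let $\varpi$ be a modulus of continuity of $\rho$ on $\T\times[0,T]$. For almost every $t$, and at \emph{every} $y$ with $\rho(y,t)<\eta$, formula \eqref{sigmalim} then gives
\begin{equation*}
|K_h*(\sigma g_h)|\le C\Big(\rho^{\frac r2}\,K_h*|S|+h^{\frac{3\lambda}4-\frac12}M^\lambda\|S\|+(\eta+\varpi(h))^\gamma\Big).
\end{equation*}
We integrate this inequality against $v(t)$. The first term vanishes where $\rho=0$, and elsewhere it is estimated by \eqref{tail} with $F=K_h*|S|$. The other two terms do not depend on $y$, and $v(t)$ has mass one. Hence the part of \eqref{transposed} over $\{\rho<\eta\}$ is at most
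\begin{equation*}
C\int_0^T\Big(\eta^{\frac{r-1}2}\|S\|+h^{\frac{3\lambda}4-\frac12}M^\lambda\|S\|+(\eta+\varpi(h))^\gamma\Big)dt.
\end{equation*}
By \eqref{lambda}, the function $M^\lambda\|S\|$ is integrable in time and the power of $h$ is positive. We let $h\to0$ and then $\eta\to0$ to obtain \eqref{limit}.
\end{proof}

\noindent\emph{Step 4. The momentum equation.}
Let $X^h=K_h*X$. Its derivatives $\partial_tX^h=K_h*u$ and $\partial_yX^h=K_h*v$ are bounded for fixed $h$. We may thus take $\Phi=\varphi(X^h,t)$ in \eqref{lagweak}, which gives
\begin{equation*}
\begin{split}
&\iint u\,\big(\partial_t\varphi(X^h,t)+(K_h*u)\,\partial_x\varphi(X^h,t)\big)dydt+\int u(\cdot,0)\varphi(X^h(\cdot,0),0)\,dy\\
&\qquad=\iint\sigma\,\partial_x\varphi(X^h,t)\,(K_h*v)\,dydt.
\end{split}
\end{equation*}
As $h\to0$, we have $K_h*u\to u$ in $L^2_{t,y}$, and $X^h(\cdot,t)\to X(\cdot,t)$ almost everywhere for every $t$. This gives the limit of the left-hand side. Lemma \ref{nostress} gives the limit of the right-hand side. Changing variables, and using \eqref{sigmaid} and \eqref{initmom}, we arrive at
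\begin{equation}\label{eulweak}
\iint(\hat\rho\hat u\,\partial_t\varphi+\hat\rho\hat u^2\partial_x\varphi)\,dxdt+\int\rho_0u_0\varphi(\cdot,0)\,dx=\iint_{\hat O}\big(\hat\rho^{\frac\alpha2}\mathcal T+\hat\K-\hat\rho^\gamma\big)\partial_x\varphi\,dxdt.
\end{equation}
Here $\hat\K$ is given in $\hat O$ by \eqref{Kweak}. It is integrable on $\hat O\cap\{t<T\}$, since $\sigma/\rho\in L^1_{t,y}$ and the viscous stress and the pressure are integrable.

For almost every $t$, the function $\psi=\hat\rho^\theta(\cdot,t)$ therefore satisfies the hypotheses of Lemma \ref{A1}. Also $\partial_x\psi=0$ almost everywhere on $\{\psi=0\}$. It follows that
\begin{equation*}
\iint_{\hat O}\hat\K\,\partial_x\varphi\,dxdt=\iint\Big(\frac{\hat\rho^{2\theta}}{2\theta}\partial_x^3\varphi-\frac{2\theta+1}{2\theta^2}|\partial_x\hat\rho^\theta|^2\partial_x\varphi\Big)dxdt.
\end{equation*}
With this identity, \eqref{eulweak} is condition (4) of Definition \ref{def}. Theorem \ref{thmS} is proved.\qed

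\subsection{Proof of Theorem \ref{thmCV}}
Here we work in Eulerian variables and write no hats. Recall that $A^2dy=\theta^{-2}|\partial_x\rho^\theta|^2dx$. Lemma \ref{A2} provides a $\kappa$-weight $\Lambda$, with $\Lambda(s)\to\infty$ as $s\to-\infty$, for which the right-hand side of \eqref{weightedbound} is bounded uniformly in $n$. Proposition \ref{weighted} then gives, for $0<\eta<1$,
\begin{equation}\label{noconc}
\sup_{t\le T}\int_{\{\rho_n<\eta\}}|\partial_x\rho_n^\theta|^2dx\le\frac{C}{\Lambda(\log\eta)},\qquad\int_0^T\mathcal D[\rho_n]\,dt\le C,
\end{equation}
with $C$ independent of $n$ and $\eta$.

By Proposition \ref{energy}, $\rho_n^\theta$ is bounded in $L^\infty_tH^1_x$ and $\partial_t\rho_n$ is bounded in $L^\infty_tH^{-1}_x$. Hence $\rho_n\to\rho$ locally uniformly. By Proposition \ref{energy} and \eqref{winf}, we may assume $u_n\rightharpoonup u$ in $L^2(0,T;H^1)$.

The momenta $\rho_nu_n$ are bounded in $L^\infty_tL^2_x$. By the momentum equation and \eqref{Kweak}, their time derivatives are bounded in $L^2(0,T;H^{-3})$. So $\rho_nu_n\to\rho u$ in $C([0,T];H^{-1})$. Consequently $\rho_nu_n^2\to\rho u^2$ in the sense of distributions.

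It remains to prove that $\partial_x\rho_n^\theta$ converges strongly. With $\chi$ as in the Appendix, write
\begin{equation*}
\rho_n^\theta=\chi(\rho_n/\eta)\rho_n^\theta+\big(1-\chi(\rho_n/\eta)\big)\rho_n^\theta.
\end{equation*}
For fixed $\eta$, the first term converges uniformly, and it is bounded in $L^2(0,T;H^2)$ by \eqref{noconc}. It therefore converges in $L^2(0,T;H^1)$. The $x$-derivative of the second term is bounded by $C|\partial_x\rho_n^\theta|\mathbf 1_{\{\rho_n<2\eta\}}$. By \eqref{noconc}, its $L^2$ norm tends to zero as $\eta\to0$, uniformly in $n$. Thus $\partial_x\rho_n^\theta\to\partial_x\rho^\theta$ in $L^2(\T\times(0,T))$.

We can now pass to the limit in every term of conditions (3) and (4) of Definition \ref{def}. Since $\sqrt{\rho_n}\,u_n\rightharpoonup\sqrt\rho\,u$ in $L^2_{t,x}$, conditions (1), (2) and (5) follow from Proposition \ref{energy}, \eqref{initconv} and lower semicontinuity. The bound for $\mathcal D[\rho]$ follows from \eqref{noconc}, by lower semicontinuity on compact subsets of $\{\rho>0\}$.\qed

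\appendix
\section{}
\noindent
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The first lemma says that the second derivative of $\psi^2$ has no singular part on the vacuum.

\begin{lemma}\label{A1}
Let $\psi\in H^1(\T)$ be non-negative. Assume that $\psi\in H^2_{loc}(\{\psi>0\})$ and that $\partial_{xx}\psi^2$ is integrable on $\{\psi>0\}$. Then, for every $\phi\in C^\infty(\T)$,
\begin{equation*}
\int_{\{\psi>0\}}\phi\,\partial_{xx}\psi^2\,dx=\int_\T\psi^2\partial_{xx}\phi\,dx.
\end{equation*}
\end{lemma}
\begin{proof}
An integration by parts gives
\begin{equation*}
\int\chi\Big(\frac\psi\eta\Big)\phi\,\partial_{xx}\psi^2\,dx=-\int\chi\Big(\frac\psi\eta\Big)\partial_x\phi\,\partial_x\psi^2\,dx-2\int\frac\psi\eta\chi'\Big(\frac\psi\eta\Big)|\partial_x\psi|^2\phi\,dx.
\end{equation*}
The last term is bounded by $C\int_{\{\eta<\psi<2\eta\}}|\partial_x\psi|^2dx$, which tends to zero with $\eta$. The other two terms converge by dominated convergence. Since $\psi^2\in H^1(\T)$ and its derivative vanishes on $\{\psi=0\}$, a second integration by parts gives the claim.
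\end{proof}

\noindent
The second lemma is a variant of the de la Vall\'ee Poussin criterion.

\begin{lemma}\label{A2}
Let $\rho_{0,n}$ be smooth and positive, with $\rho_{0,n}^\theta\to\rho_0^\theta$ in $H^1(\T)$, and let $0<\kappa\le1$. There is a $\kappa$-weight $\Lambda$ such that $\Lambda(s)\to\infty$ as $s\to-\infty$ and
\begin{equation*}
\sup_n\int_\T\Lambda(\log\rho_{0,n})|\partial_x\rho_{0,n}^\theta|^2dx<\infty.
\end{equation*}
\end{lemma}
\begin{proof}
We first show that
\[
I(\eta):=\sup_n\int_{\{\rho_{0,n}<\eta\}}|\partial_x\rho_{0,n}^\theta|^2dx\to0\qquad\text{as }\eta\to0.
\]
Since $\partial_x\rho_0^\theta=0$ almost everywhere on $\{\rho_0=0\}$, the integral of $|\partial_x\rho_0^\theta|^2$ over $\{\rho_0<2\eta\}$ is small when $\eta$ is small. For such a fixed $\eta$ and all large $n$, this set contains $\{\rho_{0,n}<\eta\}$, and $\partial_x\rho_{0,n}^\theta$ is close to $\partial_x\rho_0^\theta$ in $L^2$. For the finitely many remaining $n$, the set $\{\rho_{0,n}<\eta\}$ becomes empty once $\eta$ is decreased further. This proves the claim.

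Choose $s_1<0$ and $s_{j+1}<s_j-2/\kappa$ such that $I(e^{s_j})\le2^{-j}$. Let $\Lambda_j$ be smooth and non-increasing, equal to $1$ for $s\le s_j-2/\kappa$ and to $0$ for $s\ge s_j$, with $|\Lambda_j'|\le\kappa$. Then $\Lambda=1+\sum_j\Lambda_j$ has the required properties.
\end{proof}

\end{document}
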